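\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title{Lower bounds on quarkonium production in coherent $AA$ collisions from small-$x$ evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two lower bounds on coherent vector meson photoproduction in the Color Glass Condensate formalism at large $N_c$. The first limits the nuclear suppression by the Glauber formula with an effective cross section $24\pi(B_V-B)$, where $B_V$ is the diffractive slope on the proton and $B$ is the width of its Gaussian color source. It holds at every energy, for any non-negative evolution kernel and any dependence of the initial condition on the dipole size. The constant $24\pi$ is the best possible, and hot spots can be included. The second is the optimal lower bound on the growth of the quarkonium amplitude under the leading order Balitsky--Kovchegov equation. It shows that saturation cannot stop the growth before the amplitude is half black. Consequences for $\Upsilon$ and $J/\Psi$ production at the LHC are discussed.
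\end{abstract}

This contribution deals with exclusive quarkonium production in ultraperipheral $pp$ and $AA$ collisions. We ask what the Color Glass Condensate (CGC) predicts when no particular dipole amplitude is chosen. Gon\c{c}alves and Machado \cite{gm} used phenomenological saturation models and obtained $\Upsilon$ cross sections of 0.8 nb, 9.7 $\mu$b and 96 $\mu$b in $pp$, CaCa and PbPb collisions. Such models have since been superseded by numerical solutions of the impact parameter dependent Balitsky--Kovchegov (BK) equation \cite{mpss,pr} and of the JIMWLK equation \cite{mss,bayes}, each starting from a parametrized initial condition. CMS has now measured coherent $\Upsilon$ production on lead. The cross section is $0.25\pm0.07$ times the impulse approximation, and the CGC calculations tend to lie above it \cite{cmsups}. Individual models cannot tell how far a change of initial condition or kernel could lower the prediction.

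Here we prove two inequalities that address this question. The first restricts the size of the nuclear cross section and the second its energy dependence. The closest earlier idea is the leading twist theory of shadowing \cite{fgs}, which obtains an effective cross section from inclusive diffraction and models the higher moments of its fluctuations. Our first bound uses instead the $t$ slope of the exclusive process itself, and needs no model of the fluctuations. That eikonalization increases this slope is familiar from specific models \cite{kmw}. To our knowledge, neither inequality has appeared before.

The rapidity distribution of a meson of mass $M_V$ in a symmetric collision is
\begin{equation}
\frac{d\sigma}{dy}=\sum_{\pm}\omega_\pm\frac{dN_\gamma}{d\omega}(\omega_\pm)\,\sigma_{\gamma h}(\omega_\pm),
\qquad \omega_\pm=\frac{M_V}{2}\,e^{\pm y}.
\label{dy}
\end{equation}
The flux is positive, so lower bounds on $\sigma_{\gamma h}$ carry over to $d\sigma/dy$ and its integral. We work in the high energy limit, without real part and skewness corrections. Let $w\ge0$ be the photon--meson overlap, normalized to unit integral. It is non-negative for the usual wave functions of $\rho$, $\omega$, $\phi$, $J/\Psi$ and $\Upsilon(1S)$ \cite{kmw}. Let $\Gamma_h({\bf b})$ be the average, with weight $w$, of the dipole amplitude ${\cal N}=1-S$ at impact parameter ${\bf b}$. Then
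\begin{equation}
\sigma_{\gamma h}=C_V\int d^2b\;\Gamma_h^2,\qquad
\frac{d\sigma_{\gamma h}}{dt}\Big|_0=\frac{C_V}{4\pi}\Big(\int d^2b\;\Gamma_h\Big)^2,
\label{xs}
\end{equation}
with $C_V$ independent of the target. The proton slope and the ratio to the impulse approximation are
\begin{equation}
B_V=\frac{d\sigma_{\gamma p}/dt|_0}{\sigma_{\gamma p}},\qquad
R_A=\frac{\sigma_{\gamma A}}{4\pi B_V\,\sigma_{\gamma p}\int d^2b\,T_A^2},
\label{defs}
\end{equation}
where $T_A$ is the nuclear thickness, normalized to $A$. For an exponential $t$ distribution, $B_V$ is the usual slope.

The dependence on $Y=\ln(x_0/x)$ follows from the BK equation \cite{bal,kov},
\begin{equation}
\partial_YS_{\bf xy}=\int d^2z\,K({\bf x},{\bf y},{\bf z})\,(S_{\bf xz}S_{\bf zy}-S_{\bf xy}).
\label{bk}
\end{equation}
For the first bound we require only that $K$ be non-negative and translation invariant. This includes the kernel of Ref.~\cite{pr}, with running coupling and an infrared regulator. Let $G({\bf z})=e^{-z^2/2B}/(2\pi B)$. At $Y=0$ the nucleon may be of either of two types.

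(a) \emph{Smooth nucleon.} Here $S_{\bf xy}=\exp[-\int d^2z\,G({\bf z})\,\Omega({\bf x}-{\bf z},{\bf y}-{\bf z})]$ with an arbitrary $\Omega\ge0$, delta functions allowed. This contains the IP-Sat form \cite{kmw} and the McLerran--Venugopalan model with a Gaussian profile. We set $\theta=1$.

(b) \emph{Hot spots,} as in Ref.~\cite{ms}. Here $S_{\bf xy}=\prod_{j=1}^NS_j({\bf x}-{\bf z}_j,{\bf y}-{\bf z}_j)$ with $N\ge2$. The ${\bf z}_j$ have density $G$, the $S_j$ are identically distributed random functions with values in $[0,1]$, and all of these are independent. We set $\theta=1-1/N$.

We assume that $\Omega$ and the mean of $1-S_j$ are integrable over ${\bf z}$, and that $d\sigma_{\gamma p}/dt|_0$ is finite and non-zero. A nucleus consists of $A$ independent nucleons distributed as $T_A/A$, whose initial $S$ matrices multiply. Each configuration is evolved and then averaged. Finally, let
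\[
g(z)=\frac{1-e^{-z}}{z},\qquad \bar T=\frac{\int d^2b\,T_A^3}{\int d^2b\,T_A^2}.
\]

\medskip\noindent{\bf Theorem 1.} {\it Neglect the variation of $T_A$ over the range of the projectile--nucleon interaction, as is done in the denominator of (\ref{defs}). Then, at every $Y\ge0$, one has $B_V\ge B$ and
\begin{equation}
R_A\ \ge\ \Big[g\Big(\frac{T\sigma_V}{2}\Big)\Big]^2,\qquad
\sigma_V=\frac{24\pi}{\theta}\,(B_V-B),
\label{main}
\end{equation}
where $T=\max\{\bar T,\theta/(4\pi B)\}$. If $B_V\le3B/2$, the same bound holds with
\begin{equation}
\sigma_V=\frac{24\pi}{\theta}\,\frac{B}{B_V}\,(B_V-B),\qquad T=\max\Big\{\bar T,\frac{\theta}{2\pi B}\Big\}.
\label{main2}
\end{equation}
Without any approximation on $T_A$, both bounds hold for the forward ratio $(d\sigma_{\gamma A}/dt)_0/[A^2(d\sigma_{\gamma p}/dt)_0]$, with $\bar T$ replaced by $\int d^2b\,T_A^2/A$. For smooth nucleons the constant $24\pi$ cannot be reduced.}

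\medskip\noindent{\it Proof.} We first decompose the projectile into scattering eigenstates \cite{gw}. The solution of (\ref{bk}) is the generating functional of Mueller's dipole cascade \cite{kov,mue}. That is, $S_{\bf xy}(Y)$ is the mean of $\prod_iS_{{\bf x}_i{\bf y}_i}(0)$ over the dipoles produced from $({\bf x},{\bf y})$ by splitting at the rate $K$. The law of the cascade does not depend on the target. We use the usual cutoff that keeps the number of dipoles finite. No constant below depends on it, so the bounds survive its removal.

Let $E$ denote the average over the cascade and over the parent dipole with weight $w$. Fix a state of the cascade, translate it by ${\bf b}$, and average over the nucleon. Its scattering amplitude is
\begin{equation}
\gamma({\bf b})=1-\big(1-X({\bf b})/N\big)^N,\qquad X=G*\nu,
\label{gam}
\end{equation}
where $\nu$ is a finite positive measure. In case (b), $\nu$ has density $N(1-\langle\prod_iS_1\rangle)$. Case (a) is the limit $N=\infty$, with $\nu=\sum_i\Omega$. Put $s=\int d^2b\,\gamma$ and $\bar s=Es$. Independence of the nucleons gives
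\begin{equation}
\Gamma_p=E\gamma,\qquad
\Gamma_A=E\big[1-(1-T_A*\gamma/A)^A\big]\ge E\big[1-e^{-T_A*\gamma}\big].
\label{glauber}
\end{equation}

The main step is to show that a state with large $s$ must be wide. With $u=\theta s/(2\pi B)$, we claim that
\begin{equation}
\int d^2b\,\gamma^2\le\frac{s^2\,\eta(u)}{4\pi B},\qquad
\eta(u)=\left\{\begin{array}{ll}1-u/6,&u\le2,\\ 2/u-4/(3u^2),&u\ge2.\end{array}\right.
\label{lemma}
\end{equation}
We use the level set method of Nicola and Tilli \cite{nt}. For $\nu\ne0$, the function $X$ is positive and analytic, and it vanishes at infinity. Moreover $Xe^{b^2/2B}$ is the Laplace transform of a positive measure, hence log-convex. Thus $f=\ln X$ obeys $\nabla^2f\ge-2/B$. Let $a(\tau)$ be the area of $\{f>\tau\}$. For almost every $\tau<\max f$ the boundary of this set is smooth, and
\[
-a'(\tau)=\oint\frac{dl}{|\nabla f|},\qquad
\oint|\nabla f|\,dl=-\int_{f>\tau}d^2b\,\nabla^2f\le\frac{2a}{B}.
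\]
By the Cauchy--Schwarz inequality, the product of the two line integrals is at least the squared perimeter. By the isoperimetric inequality, this is at least $4\pi a$. Hence $-a'\ge2\pi B$.

Write $q=1-X/N$. The inequality of the arithmetic and geometric means gives $\gamma=(X/N)\sum_{j=0}^{N-1}q^j\ge Xq^{(N-1)/2}$. Therefore
\[
\frac{d\gamma}{df}=Xq^{N-1}\le\gamma\,(1-\gamma)^{\theta/2}\le\gamma\sqrt{1-\theta\gamma},
\]
and this remains true for $N=\infty$. The function $\lambda(h)=\int_{\gamma\le h}d^2b\,\gamma$ rises continuously from $0$ to $s$. For $h\le\max\gamma$, the last two estimates give
\[
\lambda(h)\ge2\pi B\int_0^h\frac{dh'}{\sqrt{1-\theta h'}}=\frac{4\pi B}{\theta}\big(1-\sqrt{1-\theta h}\big).
\]
Equivalently, $\theta h\le1-(1-\theta\lambda/4\pi B)_+^2$, where the subscript denotes the positive part. Inserting this in $\int d^2b\,\gamma^2=\int h\,d\lambda$ and integrating from $0$ to $s$ proves (\ref{lemma}).

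Define the weighted average $\tilde E(\cdot)=E(s\,\cdot)/\bar s$. The Cauchy--Schwarz inequality gives $\Gamma_p^2\le\bar s\,E(\gamma^2/s)$. From (\ref{xs}) and (\ref{lemma}) it follows that
\begin{equation}
\frac{B}{B_V}=\frac{4\pi B}{\bar s^2}\int d^2b\,\Gamma_p^2\le\tilde E\,\eta(u)\le\tilde E\,\frac{6}{6+u}\le1.
\label{slope}
\end{equation}
The inequality $\eta\le6/(6+u)$ is immediate for $u\le2$. For $u\ge2$ it is equivalent to $3u^2-8u+6\ge0$, which always holds.

We turn to the nucleus. The function $g(z)=\int_0^1e^{-zt}dt$ is decreasing and convex. For slowly varying $T_A$ we have $T_A*\gamma=sT_A$. The Cauchy--Schwarz inequality, (\ref{glauber}) and Jensen's inequality then give
\begin{equation}
\sqrt{R_A}\ge\frac{\int T_A\Gamma_A}{\bar s\int T_A^2}
\ge\tilde E\,\frac{\int T_A^2\,g(sT_A)}{\int T_A^2}\ge\tilde E\,g(s\bar T)\ge\tilde E\,g(nu),
\label{nuc}
\end{equation}
where $n=2\pi BT/\theta$. For the forward ratio, note that $\gamma/s$ is a probability density. Concavity gives $\int(1-e^{-T_A*\gamma})\ge\int(1-e^{-sT_A})\ge As\,g(s\int T_A^2/A)$ for any $T_A$. The square root of that ratio is therefore also at least $\tilde E\,g(nu)$.

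It remains to combine (\ref{slope}) and (\ref{nuc}). Put $z=nu$ and $D(z)=z^2/(e^z-1-z)$, so that $d\ln|g'|/d\ln z=D-2$. Regard $g(nu)$ as a function of $\zeta=6/(6+u)$. Its derivative is $n|g'(z)|(6+u)^2/6>0$. The logarithmic derivative of this expression with respect to $\ln u$ is
\[
D(z)-\frac{12}{6+u}\le\frac{12}{6+2z}-\frac{12}{6+u}\le0\qquad(n\ge1/2).
\]
Thus $g(nu)$ is increasing and convex in $\zeta$. Jensen's inequality and (\ref{slope}) give $\tilde Eg(nu)\ge g(6n(B_V/B-1))$, which is (\ref{main}).

For $n\ge1$, the function $g(nu)$ is also convex in $\eta$. Since $\eta$ is continuously differentiable, it suffices that $|g'(nu)/\eta'(u)|$ decrease with $u$. This is clear for $u\le2$. For $u\ge2$ the condition is $4/D(z)\ge3u-4$. Using $z^2\ge8z-16$, $z^3\ge48z-128$ and $z\ge u\ge2$, we find
\[
\frac4D\ge2+\frac{2z}{3}+\frac{z^2}{6}+\frac{z^3}{30}\ge\frac{18z}{5}-\frac{74}{15}\ge3z-4\ge3u-4.
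\]
Hence $\tilde Eg(nu)\ge g(nu_V)$, where $\eta(u_V)=B/B_V$. For $B_V\le3B/2$ we have $u_V=6(1-B/B_V)$, which gives (\ref{main2}).

To see that $24\pi$ is optimal, take $Y=0$ and equal momentum fractions for the quark and antiquark. Choose $\Omega$ so that $X=X_0e^{-b^2/2B}$ for dipoles above some size and $X=0$ for the others. Then $u=X_0+O(X_0^2)$ and $B/B_V=1-u/6+O(u^2)$, so that $2s=24\pi(B_V-B)+O(s^2)$. For large $A$, (\ref{glauber}) gives $R_A=1-\bar Ts+O(s^2)$. This equals the right side of (\ref{main}) to first order in $s$. \hfill$\square$

\medskip
The theorem also holds for optical nuclear initial conditions, in which $T_A*\gamma$ in the exponent of (\ref{glauber}) is replaced by the larger quantity $T_A*X$.

We now consider the energy dependence, which controls the shape of (\ref{dy}). For this we take the leading order kernel at fixed coupling $\bar\alpha=\alpha_sN_c/\pi$, and an isotropic amplitude evolved independently at each ${\bf b}$. We use the nonrelativistic overlap $w=m^2K_0(mr)/2\pi$ with $m=M_V/2$, for which $C_V=3\Gamma_{ee}/(\alpha_{em}M_V)$ \cite{rys}. A translation invariant correlator of Wilson lines is positive definite. We therefore assume, at the rapidity considered, that
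\begin{equation}
S(r)=\int d\mu(k)\,J_0(kr)
\label{pos}
\end{equation}
with a probability measure $\mu$. This is the positivity of the dipole gluon distribution \cite{gp}. For convergence we require $\int d\mu\,\ln(1+k^2/m^2)<\infty$. Otherwise $\mu$ is arbitrary.

\medskip\noindent{\bf Theorem 2.} {\it Under these assumptions, for $0<\Gamma<1$,
\begin{equation}
\frac{\partial_Y\Gamma}{\bar\alpha}\ \ge\ F(\Gamma)\equiv\min_{\Gamma\le c<1}
\Big[-\Gamma\ln\big(c(1-c)\big)+\frac{\Gamma^2}{c^2}\ln(1-c)\Big].
\label{growth}
\end{equation}
For each $\Gamma$ some $\mu$ gives equality. The function $F$ is positive for $\Gamma<1/2$ and negative for $\Gamma>1/2$, and $F(\Gamma)\ge\Gamma\,(\ln4-\frac72\Gamma)$.}

\medskip\noindent{\it Proof.} Set $v=k^2/(k^2+m^2)=\int d^2r\,w\,[1-J_0(kr)]$. Let $P(v)$ be the $\mu$-probability of exceeding $v$, and let $M(v)=\int_0^vP$. Then $M$ is concave and non-decreasing, $M(v)\le v$, and $M(1)=\Gamma$.

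The linear part of the BK equation multiplies $(kr)^{2\beta}$ by the BFKL eigenvalue $\chi(\beta)=\int_0^1dt\,(t^{\beta-1}+t^{-\beta}-2)/(1-t)$. It therefore maps $v(k^2)$ to
\[
L(v)=\int_0^1\frac{dt}{1-t}\Big[\frac{v(tk^2)}{t}+v(k^2/t)-2v(k^2)\Big]=-v\ln\big(v(1-v)\big).
\]
Its contribution to $\partial_Y\Gamma/\bar\alpha$ is $\int d\mu\,L=\int_0^1L'P\,dv$.

The nonlinear term is a convolution of ${\cal N}/r^2$ with itself. As in Ref.~\cite{kov2}, we introduce
\[
\varphi(k)=\int_0^\infty\frac{dr}{r}J_0(kr)\,{\cal N}(r)=\int_{k'>k}d\mu(k')\ln\frac{k'}{k}
=\frac12\int_v^1\frac{P(v')\,dv'}{v'(1-v')}.
\]
The Fourier transform of $r^2w$ is $\nabla_k^2v$. By Parseval's formula and $k\varphi'=-P$, the nonlinear contribution is $-\int k\,dk\,\varphi^2\,\nabla_k^2v=-\int_0^12\varphi P\,dv$. Exchanging the order of integration, we obtain
\begin{equation}
\frac{\partial_Y\Gamma}{\bar\alpha}=I[M]\equiv\int_0^1\Big[L'(v)-\frac{M(v)}{v(1-v)}\Big]M'(v)\,dv.
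\label{func}
\end{equation}
The amplitude ${\cal N}=p\,[1-J_0(kr)]$, with $v(k^2)=c$ and $p=\Gamma/c$, has $\tilde M=\min(pv,\Gamma)$. For it, $I[\tilde M]$ equals the bracket in (\ref{growth}). We must show that every $M$ satisfies $I[M]\ge I[\tilde M]$ for some $p$.

Write $M=v(1-\xi)$ and $\tilde M=v(1-\tilde\xi)$. The function $\xi$ is continuous and non-decreasing, with values in $[0,1]$. We integrate (\ref{func}) by parts, using $L''=-(1-4v+2v^2)/[v(1-v)^2]$. The boundary terms of the difference vanish, because $M=O(v)$ at $0$ and $\Gamma-M=o(1-v)$ at $1$. The result is
\begin{equation}
I[M]-I[\tilde M]=\int_0^1dv\,\frac{\tilde\xi-\xi}{(1-v)^2}\Big[(1-2v)\frac{\xi+\tilde\xi}{2}-2v(1-v)\Big].
\label{diff}
\end{equation}
On $[0,1/2)$ the function $\xi_0=2v(1-v)/(1-2v)$ is convex and rises from $0$ to $\infty$. Let $v_*$ be the largest point of this interval at which $\xi\ge\xi_0$. Then $\xi(v_*)=\xi_0(v_*)\equiv\xi_*$. Choose $p=1-\xi_*$. Since $M$ is concave and not linear, $\Gamma<p\le1$.

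For $v>v_*$ we have $M\le\tilde M$, so $\tilde\xi\le\xi$. The bracket in (\ref{diff}) is non-positive there, because either $\xi<\xi_0$ or $v\ge1/2$. This region thus gives a non-negative contribution. For $v<v_*$ we have $\tilde\xi=\xi_*\ge\xi\ge0$, and convexity gives $\xi_0\le\xi_*v/v_*$. This region contributes at least
\[
\xi_*\int_0^{v_*}dv\,\Big[(\xi_*-\xi)\frac{1-2v}{(1-v)^2}\Big]\Big(\frac12-\frac{v}{v_*}\Big).
\]
The first factor is non-increasing. The second is decreasing and odd about $v_*/2$. The integral is therefore non-negative, which proves (\ref{growth}) and its optimality.

Let $H(\Gamma,c)$ be the bracket in (\ref{growth}) divided by $\Gamma$. It is affine and strictly decreasing in $\Gamma$. The function $cH(c,c)=(1-c)\ln(1-c)-c\ln c$ vanishes at $0$ and $1/2$, is strictly concave between them, and is odd about $1/2$. This gives $F<0$ for $\Gamma>1/2$, and $H>0$ for $\Gamma\le c<1/2$. For $\Gamma<1/2\le c$,
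\[
c^2H(\Gamma,c)>c^2H(1/2,c)=-c^2\ln c+(1/2-c^2)\ln(1-c).
\]
The right side is positive for $c\ge1/\sqrt2$. For smaller $c$ it is at least $j(c)-j(1-c)$, where $j(c)=-c^2\ln c$, because $1/2-c^2\le(1-c)^2$. This difference is non-negative, since $j$ is unimodal and $j(1/2)=j(1/\sqrt2)$. Hence $F>0$ for $\Gamma<1/2$.

Finally, it suffices to check $H-\ln4+\frac72\Gamma\ge0$ at $\Gamma=0$ and at $\Gamma=c$. At $\Gamma=0$ it follows from $4c(1-c)\le1$. At $\Gamma=c$, the inequality $(1-c)\ln(1-c)\ge-c+c^2/2$ shows that the expression is at least $4c-1-\ln4c\ge0$. \hfill$\square$

\medskip
Suppose that the target fluctuates and that each configuration satisfies the hypotheses of Theorem 2. The sum of the coherent and incoherent cross sections is $C_V\int d^2b\,\langle\Gamma^2\rangle$. Averaging the last inequality of the theorem and integrating over ${\bf b}$ gives
\begin{equation}
\partial_Y\ln\frac{d\sigma_{coh}}{dt}\Big|_0\ \ge\ \bar\alpha\left[4\ln2-\frac{7\,(\sigma_{coh}+\sigma_{inc})}{\sqrt{4\pi C_V\,d\sigma_{coh}/dt|_0}}\right].
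\end{equation}
Apart from $\bar\alpha$, only measurable quantities appear here.

\begin{table}
\begin{center}
\begin{tabular}{||l|c|c|c|c|c||}
\hline\hline
$B_V$ (GeV$^{-2}$) & 4.1 & 4.2 & 4.4 & 4.6 & 4.8\\
\hline\hline
$R_{\rm Ca}$ & 0.86 & 0.75 & 0.59 & 0.48 & 0.39\\
$\sigma_{\gamma{\rm Ca}}/\sigma_{\gamma p}$ & 65 & 58 & 47 & 40 & 35\\
\hline
$R_{\rm Pb}$ & 0.78 & 0.62 & 0.42 & 0.30 & 0.23\\
$\sigma_{\gamma{\rm Pb}}/\sigma_{\gamma p}$ & 530 & 430 & 300 & 230 & 180\\
\hline
$R_{\rm Pb}$, three hot spots & 0.69 & 0.50 & 0.29 & 0.18 & 0.13\\
\hline\hline
\end{tabular}
\end{center}
\caption{\it Lower bounds from (\ref{main2}) for $B=4$ GeV$^{-2}$, rounded down. Nucleons are smooth except in the last row. The meson and the energy enter only through $B_V$.}
\label{tab1}
\end{table}

Table \ref{tab1} evaluates Theorem 1 for the two ions of Ref.~\cite{gm}. We take uniform spheres of density 0.16 fm$^{-3}$, for which $\bar T=1.00$ fm$^{-2}$ in calcium and $1.73$ fm$^{-2}$ in lead. The bound on $R_A$ needs no value of the photon flux, the quark mass or the overall normalization.

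For the $\Upsilon$, the CMS value $R_{\rm Pb}=0.25$ at $|y|<1$ \cite{cmsups} requires $\sigma_V\ge18$ mb, since $g(z)=1/2$ at $z=1.59$. For any $B\ge1.2$ GeV$^{-2}$, (\ref{main}) then gives
\begin{equation}
B_\Upsilon-B\ \ge\ 0.62\,\theta\ \mbox{GeV}^{-2}
\label{req}
\end{equation}
at some $x$ in the measured range around $2\times10^{-3}$. Raising $R_{\rm Pb}$ by two standard deviations lowers the coefficient to $0.40$. Within our class, no initial condition or kernel can produce the observed suppression unless it also makes the $\Upsilon$--proton profile this much wider than the color source. The measured slope, $6.0\pm2.1\pm0.3$ GeV$^{-2}$ \cite{cmsp}, is not yet precise enough to test (\ref{req}). The quoted error on $R_{\rm Pb}$ omits the uncertainty of the baseline, and corrections for electromagnetic dissociation \cite{dhl} could raise its value.

For the $J/\Psi$, $C_V=7.3\times10^{-4}$. Consider a non-fluctuating lead nucleus whose amplitude is proportional to the thickness of the same sphere. Its center becomes half black at $\sigma_{\gamma{\rm Pb}}=0.13$ mb. The published cross sections are about 0.06 mb or less \cite{cmspsi,alice}. By Theorem 2, leading order saturation in such a nucleus can slow the rise at these values but cannot stop it, whatever the gluon distribution.

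The main limitations are the following. Both theorems use the large $N_c$ equation and do not cover JIMWLK evolution at finite $N_c$. Theorem 1 assumes a non-negative kernel, independent nucleons and a Gaussian source, whose width $B$ is a parameter of the initial condition. Theorem 2 assumes fixed coupling, local evolution and the nonrelativistic overlap. A measurement of the $\Upsilon$ slope in $pp$ or $pA$ collisions to a few tenths of a GeV$^{-2}$, combined with the PbPb cross section, would test all the models of Theorem 1 with a given $B$ at once.

\section*{References}
\begin{thebibliography}{99}
\bibitem{gm} V.~P.~Gon\c{c}alves and M.~V.~T.~Machado, arXiv:0706.2810.
\bibitem{mpss} H.~M\"antysaari, J.~Penttala, F.~Salazar and B.~Schenke, Phys.\ Rev.\ D {\bf 111} (2025) 054033.
\bibitem{pr} J.~Penttala and C.~Royon, arXiv:2411.14815.
\bibitem{mss} H.~M\"antysaari, F.~Salazar and B.~Schenke, Phys.\ Rev.\ D {\bf 109} (2024) L071504.
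\bibitem{bayes} H.~M\"antysaari, H.~Roch, B.~Schenke, C.~Shen and W.~Zhao, arXiv:2606.20362.
\bibitem{cmsups} CMS Collaboration, arXiv:2604.05814.
\bibitem{fgs} L.~Frankfurt, V.~Guzey and M.~Strikman, Phys.\ Rept.\ {\bf 512} (2012) 255.
\bibitem{kmw} H.~Kowalski, L.~Motyka and G.~Watt, Phys.\ Rev.\ D {\bf 74} (2006) 074016.
\bibitem{bal} I.~Balitsky, Nucl.\ Phys.\ B {\bf 463} (1996) 99.
\bibitem{kov} Y.~V.~Kovchegov, Phys.\ Rev.\ D {\bf 60} (1999) 034008.
\bibitem{ms} H.~M\"antysaari and B.~Schenke, Phys.\ Rev.\ Lett.\ {\bf 117} (2016) 052301.
\bibitem{gw} M.~L.~Good and W.~D.~Walker, Phys.\ Rev.\ {\bf 120} (1960) 1857.
\bibitem{mue} A.~H.~Mueller, Nucl.\ Phys.\ B {\bf 415} (1994) 373.
\bibitem{nt} F.~Nicola and P.~Tilli, Invent.\ Math.\ {\bf 230} (2022) 1.
\bibitem{rys} M.~G.~Ryskin, Z.\ Phys.\ C {\bf 57} (1993) 89.
\bibitem{gp} B.~G.~Giraud and R.~Peschanski, arXiv:1604.01932.
\bibitem{kov2} Y.~V.~Kovchegov, Phys.\ Rev.\ D {\bf 61} (2000) 074018.
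\bibitem{cmsp} CMS Collaboration, Eur.\ Phys.\ J.\ C {\bf 79} (2019) 277.
\bibitem{dhl} M.~Dyndal and L.~A.~Harland-Lang, arXiv:2604.19879.
\bibitem{cmspsi} CMS Collaboration, Phys.\ Rev.\ Lett.\ {\bf 131} (2023) 262301.
\bibitem{alice} ALICE Collaboration, JHEP {\bf 10} (2023) 119.
\end{thebibliography}
\end{document}
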